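\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\occ}{\mathrm{occ}}
\newcommand{\vbl}{\mathrm{vbl}}
\newcommand{\flin}{f_{\mathrm{LIN}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Unsatisfiable Linear CNF Formulas Need More Than $4^k$ Clauses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A CNF formula is \emph{linear} if no two of its clauses share two variables.
Scheder showed that the smallest unsatisfiable linear $k$-CNF formula has
between $\Omega(4^k/k^2)$ and $4k^24^k$ clauses. We raise the lower bound to
$(\frac1{32}-o(1))4^k\ln^2k$. We also answer his question on variable degrees:
linearity raises the degree needed for unsatisfiability by a factor of
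$\Omega(k\log k)$. A gap to the upper bound remains, and we close it in two
settings. First, the smallest linear $k$-CNF formula that is likely to stay
unsatisfiable when a fixed fraction of its clauses is deleted at random has
$\Theta(k^24^k)$ clauses. Second, the smallest linear $k$-uniform hypergraph
on which random signs are likely to give an unsatisfiable formula has
$((\ln2)^2+o(1))k^24^k$ edges.
\end{abstract}

\section{Introduction}

How many clauses does it take to force a contradiction, if the clauses are
hardly allowed to overlap? With no restriction on overlaps, $2^k$ clauses of
size $k$ are necessary and sufficient. If two clauses may share only one
variable, the answer is $4^k$ up to a factor polynomial in $k$. This paper is
about that factor.

We treat a clause as a set of literals on distinct variables and a CNF formula
as a set of clauses. In a $k$-CNF formula every clause has exactly $k$
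literals. Write $\vbl(C)$ for the set of variables of a clause $C$. A formula
is \emph{linear} if distinct clauses share at most one variable, and
\emph{weakly linear} if they share at most one literal. Every linear formula
is weakly linear. The first unsatisfiable linear $k$-CNF formulas for general
$k$ had tower-type size (see~\cite{PSZ,Sch}). The best bounds we know of are
the following.

\begin{theorem}[Scheder~\cite{Sch}]\label{thm:old}
An unsatisfiable weakly linear $k$-CNF formula has more than
$4^k/(8e^2(k-1)^2)$ clauses. Some unsatisfiable linear $k$-CNF formula has at
most $4k^24^k$ clauses.
\end{theorem}

We improve the lower bound by a factor of order $k^2\log^2k$. In particular,
the minimum size divided by $4^k$ tends to infinity.

\begin{theorem}\label{thm:size}
Let $\eps>0$ and let $k$ be sufficiently large. Every weakly linear $k$-CNF
formula with at most $(\frac1{32}-\eps)4^k\ln^2k$ clauses is satisfiable. Some
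linear $k$-CNF formula with at most $((\ln2)^2+\eps)k^24^k$ clauses is
unsatisfiable.
\end{theorem}

The upper bound is just Scheder's construction with a smaller field. The lower
bound comes from a result on degrees. Let $\occ(F)$ be the largest number of
clauses of $F$ that contain a common literal.

\begin{theorem}\label{thm:degree}
Let $\eps>0$ and let $k$ be sufficiently large. Every weakly linear $k$-CNF
formula $F$ with $\occ(F)\le(1-\eps)2^{k-1}\ln k$ is satisfiable.
\end{theorem}

Let $f(k)$ be the largest $d$ such that all $k$-CNF formulas with at most $d$
occurrences of each variable are satisfiable, and let $\flin(k)$ be the same
quantity for linear formulas. Scheder~\cite{Sch} asked whether the two differ
significantly. Gebauer, Szab\'o and Tardos~\cite{GST} proved
$f(k)=(2/e+o(1))2^k/k$, so Theorem~\ref{thm:degree} gives
$\flin(k)/f(k)=\Omega(k\log k)$.

\subsection{Robust Unsatisfiability and Random Signs}

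We expect the true order in Theorem~\ref{thm:size} to be $k^24^k$. We do not
prove this for all formulas, but we do prove it for those whose
unsatisfiability survives random damage. Call a formula \emph{$p$-robust} if,
after each clause is deleted independently with probability $p$, it is
unsatisfiable with probability at least $\frac12$.

\begin{theorem}\label{thm:robust}
Fix $0<p<1$. Every $p$-robust weakly linear $k$-CNF formula has
$\Omega(k^24^k)$ clauses, and there is a $p$-robust linear $k$-CNF formula
with $O(k^24^k)$ clauses. The implied constants depend only on $p$.
\end{theorem}

A hypergraph is linear if distinct edges share at most one vertex. A
\emph{random signing} of a hypergraph turns each edge into a clause by
choosing the sign of every occurrence of every vertex independently and
uniformly. The upper bounds above all come from random signings of one
particular hypergraph. No other linear hypergraph does better, even in the
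leading constant.

\begin{theorem}\label{thm:signs}
Fix $0<\eps<1$. A random signing of any linear $k$-uniform hypergraph with at
most $((1-\eps)k2^k\ln2)^2$ edges is satisfiable with probability $1-o(1)$.
For some linear $k$-uniform hypergraph with at most $((1+\eps)k2^k\ln2)^2$
edges, this probability is $o(1)$.
\end{theorem}

Throughout, asymptotic notation refers to $k\to\infty$, and $k$ is assumed to
be large in terms of $\eps$ and $p$.

\subsection{Related Work}

A linear hypergraph is $2$-colorable exactly when a certain weakly linear
formula is satisfiable, namely the one with an all-positive and an
all-negative clause for each edge. This special case goes back to Erd\H{o}s
and Lov\'asz~\cite{EL}. Building on Szab\'o~\cite{Sz}, Kostochka and
Kumbhat~\cite{KK} showed that a non-$2$-colorable linear $k$-uniform hypergraph
has at least $k^{-o(1)}4^k$ edges. Kozik and Shabanov~\cite{KS} proved
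$2$-colorability when each edge meets at most $ck2^k$ others, which gives
$\Omega(4^k)$ edges. The upper bound $O(k^24^k)$ is due to Kostochka and
R\"odl~\cite{KR}. Theorem~\ref{thm:size} exceeds these lower bounds and allows
arbitrary signs. Like~\cite{KS}, we correct a random assignment and use
linearity to show that short cycles rarely matter.

Our main algorithmic idea is taken from Coja-Oghlan~\cite{CO}. By flipping
variables on which no clause relies, he solves \emph{random} $k$-CNF formulas
up to clause density $(1-o(1))2^k\ln k/k$. At that density the average literal
degree is the bound of Theorem~\ref{thm:degree}, which is thus a worst-case
counterpart of his result. Proceeding in many small rounds is the semi-random
method, as in~\cite{AKPSS}. For recent results on coloring uncrowded
hypergraphs with many colors, see~\cite{DMV}.

The proof of Theorem~\ref{thm:robust} uses the iteration behind the spread
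lemma~\cite{ALWZ,FKNP}, in the form given by Mossel, Niles-Weed, Sun and
Zadik~\cite{MNSZ}. In our setting three rounds suffice, so no logarithm is
lost. Theorem~\ref{thm:signs} uses the plain second moment method, which Frieze
and Wormald~\cite{FW} applied to uniformly random formulas with growing $k$.

\section{Upper and Lower Bounds}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:size},
\ref{thm:robust} and~\ref{thm:signs}]
We follow~\cite{Sch}. Fix $0\le p<1$ and let $q$ be the least prime with
$q\ge(k\ln2+1)2^k/(1-p)$. By the prime number theorem,
$q=(1+o(1))k2^k\ln2/(1-p)$. The $q^2$ sets $\{(i,a+ib):1\le i\le k\}$ with
$a,b\in\mathbb F_q$ form a linear hypergraph on $kq$ vertices. Sign it at
random and delete each clause with probability $p$. The expected number of
satisfying assignments is
\[
 2^{kq}\bigl(1-(1-p)2^{-k}\bigr)^{q^2}\le e^{-q}.
\]
With $p=0$ this proves the upper bounds in Theorems~\ref{thm:size}
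and~\ref{thm:signs}. With $p>0$ it shows that some signing is $p$-robust.
\end{proof}

All our lower bounds pass from size to degree by removing the most frequent
elements of each clause. This device is due to Erd\H{o}s and
Lov\'asz~\cite{EL}, and the case $j=1$ below is essentially in~\cite{Sch}.

\begin{lemma}\label{lem:trim}
Let $H$ be a linear $k$-uniform hypergraph with $m$ edges, and let
$1\le j<k$. Remove from each edge $j$ of its vertices of largest degree in
$H$. Then every vertex lies in at most $\sqrt{(1+1/j)m}$ of the shortened
edges.
\end{lemma}

\begin{proof}
Suppose a vertex lies in $t\ge1$ shortened edges. The $jt$ vertices removed
from these edges are distinct, and each has degree at least $t$ in $H$. Let
$h_e$ be the number of them in the edge $e$, and let $s=\sum_eh_e\ge jt^2$.
Linearity gives $\sum_eh_e(h_e-1)\le(jt)^2\le js$. By Cauchy--Schwarz,
$s^2\le m\sum_eh_e^2\le m(j+1)s$. Hence $jt^2\le(j+1)m$.
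\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:size}]
We may assume $\eps<\frac1{32}$. Regard the formula as a linear hypergraph on
its literals and apply Lemma~\ref{lem:trim} with $j=1$. We obtain a weakly
linear $(k-1)$-CNF formula in which each literal occurs at most
$\sqrt{1-32\eps}\;2^{k-2}\ln k$ times. It is satisfiable by
Theorem~\ref{thm:degree}, and hence so is the original formula.
\end{proof}

We will use two known inequalities. In both, there is a finite family of
independent random variables, and each $f_i$ is a function of those indexed by
a set $S_i$.

\medskip\noindent
\emph{Finner's inequality}~\cite{Fin}. If $f_i\ge0$, and weights $w_i>0$
satisfy $\sum_{i:v\in S_i}w_i\le1$ for every $v$, then
$\E\prod_if_i\le\prod_i(\E f_i^{1/w_i})^{w_i}$.

\medskip\noindent
\emph{Suen's inequality}, in Janson's form~\cite{Jan}. Let the $f_i$ be
indicators, and write $i\sim j$ if $i\ne j$ and $S_i\cap S_j\ne\emptyset$. With
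$\delta=\max_i\sum_{j\sim i}\E f_j$,
\[
 \Pr[\text{all }f_i=0]\le
 \exp\Bigl(-\sum_i\E f_i+e^{2\delta}\sum_{\{i,j\}:\,i\sim j}\E f_if_j\Bigr).
\]

\section{Proof of Theorem~\ref{thm:degree}}

Assume $\eps<\frac12$. Put $\Delta=\lfloor(1-\eps)2^{k-1}\ln k\rfloor$ and
$D=2^{1-k}\Delta$, so that $D\le\ln k$ and $e^{-D}\ge k^{\eps-1}$. We may
assume that both literals of every variable occur exactly $\Delta$ times in
$F$. To arrange this, take $k$ disjoint copies of $F$, add for each literal
that occurs too rarely the clause made of its $k$ copies, and repeat. This
preserves weak linearity.

Here is the idea. Under a random assignment, the number of clauses that rely
on a given variable is roughly Poisson with mean $D$. A violated clause should
therefore have about $k^\eps$ variables that can each be flipped without harm.
We flip such variables in small rounds and then repair the few clauses that
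are still violated. We analyze this procedure on a random tree and transfer
the analysis to $F$. The parameters are
\begin{gather*}
 R=\lceil\ln^4k\rceil,\qquad r=3R,\qquad \rho=\frac1{k\ln^2k},\qquad
 \beta=\exp(-k^{\eps/3}),\\
 J=\lceil k^{1-\eps/4}\rceil,\qquad K=k^{1-\eps/5},\qquad M=2^{k/10}.
\end{gather*}
Note that $Kr=o(k)$. The length of a path between two variables is the number
of clauses on it.

\subsection{The Algorithm}

Each variable $x$ independently receives a \emph{seed}, consisting of a uniform
initial value $\alpha_0(x)$ and an independent label
$\ell(x)\in\{1,\dots,R+1,\infty\}$. Each label $i\le R$ has probability
$\rho e^D$, and the label $R+1$ has probability $k^{-\eps/2}$. The probability
$\pi$ of a finite label is thus at most $2k^{-\eps/2}$. A literal is
\emph{strong} if it is true under $\alpha_0$ and its variable has label
$\infty$. A clause is \emph{active} if it has at most $J$ strong literals. Let
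$G$ be the set of active clauses. \emph{The algorithm ignores all clauses
outside $G$.}

\paragraph{The rounds.}
A clause is \emph{critical for $x$} if it has exactly one true literal and that
literal is on $x$. Starting from $\alpha_0$, perform rounds $1,\dots,R+1$.
\begin{itemize}
\item In a round $i\le R$, the \emph{candidates} are the variables of label
$i$ for which no clause is currently critical.
\item In round $R+1$, the candidates are the variables of label $R+1$ that lie
in a currently violated clause.
\end{itemize}
A clause \emph{blocks} a candidate if it contains the true literal of that
candidate and all its true literals are on candidates. In each round, all
unblocked candidates are flipped simultaneously.

Each variable is flipped at most once, and satisfied clauses stay satisfied.
Let $\alpha$ be the resulting assignment, and call a clause \emph{hard} if
$\alpha$ violates it. A hard clause was violated throughout, so none of its
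variables was flipped.

\paragraph{The repairs.}
Here truth values and criticality refer to $\alpha$. For a hard clause $C$, let
$U(C)$ consist of the variables of $C$ and those of all clauses critical for a
variable of $C$. Let $U_{-C}$ be the union of the sets $U(C')$ over all hard
clauses $C'\ne C$.

A \emph{repair} of $C$ consists of a \emph{pivot} $x\in\vbl(C)\setminus U_{-C}$
and, for each clause $E$ critical for $x$, a \emph{helper}
$y_E\in\vbl(E)\setminus\{x\}$. Let $S\subseteq U(C)$ be the set formed by the
pivot and the helpers. We require:
\begin{equation}\label{eq:repair}
 \parbox{0.82\textwidth}{every clause that has a true literal on $S$ and is not
 critical for $x$ has a true literal on a variable outside $S\cup U_{-C}$.}
\end{equation}
Each hard clause that has a repair chooses the first one in some fixed order.
We flip all variables in the union of the chosen sets and output the result.

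A hard clause with a repair is satisfied by its pivot. A clause of $G$ that
loses a true literal is either critical for a chosen pivot, in which case its
helper satisfies it, or keeps a true literal by~\eqref{eq:repair}. So the
output violates a clause of $G$ only if that clause is hard and has no repair.

Say that a clause \emph{involves} $y$ if it contains the false literal of $y$
and is either hard or critical for a variable of a hard clause. We record two
facts.
\begin{enumerate}
\item[(I1)] If $y\in U_{-C}$, then some clause other than $C$ involves $y$.
\item[(I2)] The variables flipped by the repairs can be charged to distinct
clauses that involve them.
\end{enumerate}
The first is immediate. For the second, charge a pivot to its hard clause and a
helper $y_E$ to $E$. No clause is charged twice, because a pivot lies in only
one hard clause.

\begin{lemma}\label{lem:main}
The output violates any given clause of $F$ with probability at most
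$\exp(-k^{1+\eps/13})$.
\end{lemma}

This implies the theorem. Information travels distance at most $2$ in each
round and at most $6$ during the repairs. So the output value of a variable
depends only on the seeds within distance $r$ of it. The event that a clause is
violated is therefore mutually independent of all but $2^{O(kr)}$ of the other
such events. Since $kr=o(k^{1+\eps/13})$, the Lov\'asz Local Lemma~\cite{EL}
shows that the output satisfies $F$ with positive probability. The rest of the
section proves Lemma~\ref{lem:main}.

\subsection{The Rounds on a Tree}

By a \emph{tree} we mean a formula with seeds, all of whose clauses are active,
and whose variable--clause incidence graph is a tree rooted at a variable. The
depth of a variable is its distance from the root. For a variable $y$, let
$T_y$ be the subtree rooted at $y$. The \emph{solo run} of $y$ is the execution
of the rounds on $T_y$ alone. The \emph{marked run} is the same, except that
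$y$ is always a candidate in round $R+1$ if its label is $R+1$. We define:
\begin{itemize}
\item $y$ is \emph{stubborn} if it is not flipped in its marked run.
\item $y$ is \emph{suspect} if it has a child clause, violated by $\alpha_0$,
whose $k-1$ child variables are all stubborn.
\item $y$ is \emph{exposed} if it is suspect, or if it has a child clause in
which one child variable is suspect and the literals of the other $k-2$ child
variables are false at the end of their solo runs.
\item The literal of a variable $z$ in its parent clause is \emph{firm} if it
is true at the end of the solo run of $z$ and $z$ is not exposed.
\item $y$ is \emph{free} if $\ell(y)=\infty$ and every child clause containing
the initially true literal of $y$ has a firm literal on a child variable.
\item $y$ is \emph{good} if it is not exposed and every child clause containing
its initially true literal satisfies one of the following: it has a firm
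literal on a child variable; or it has no exposed child variable and has a
false literal on a free child variable.
\end{itemize}
These properties of $y$ depend only on $T_y$ down to depth $2R+6<r$.

Suppose the tree is part of a larger formula, in which only its root occurs in
further clauses. Let $y$ be a variable with parent clause $E$. The rounds
proceed on $T_y$ as in the solo run of $y$, unless $E$ \emph{interferes} in
round $\ell(y)$. This means that $E$ is critical for $y$, or blocks $y$, or is
violated while $\ell(y)=R+1$. In the first two cases the literal of $y$ in $E$
is true and stays true. If $E$ is hard, the rounds proceed on $T_y$ as in the
marked run. This gives the first two of the following facts.
\begin{enumerate}
\item[(T1)] If $\alpha_0$ satisfies $E$, and the literal of $y$ in $E$ is true
at the end of the solo run of $y$, then it is true under $\alpha$.
\item[(T2)] A variable with a hard child clause is suspect.
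\item[(T3)] A variable involved by one of its child clauses is exposed.
\end{enumerate}
For (T3), let $E$ be the child clause. If it is hard, use (T2). Otherwise it is
critical for one of its child variables $z$, and $z$ has a hard child clause.
Then $z$ is suspect and was never flipped, so $\alpha_0$ satisfies $E$. Now
apply (T1) to the other $k-2$ child variables.

We will use these facts at depths at most $5$, in trees whose variables of
depth $r$ may also occur in further clauses. They remain valid there, because
during the rounds the effect of such clauses climbs at most $2R+2$ levels.

The \emph{random tree} is generated as follows. The root gets a random seed.
Each of its two literals gets an independent Poisson$(\Delta)$ number of child
clauses. Each of these contains the positive literals of $k-1$ new variables
with independent seeds. We repeat this for all new variables, and discard each
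inactive clause together with everything below it.

\begin{lemma}\label{lem:tree}
The root of the random tree is good with probability at least $1-\beta$.
\end{lemma}

\begin{proof}
Consider the child clauses of the root $x$ before the inactive ones among them
are discarded. The trees $T_z$ of their child variables are independent copies
of the random tree. The law of $T_z$ is symmetric under exchanging $z$ and
$\bar z$. Hence each literal of $z$ is false with probability $\frac12$ at any
given time of the solo run. This stays true if we condition on $z$ being
flipped, being a candidate, or being stubborn, suspect, exposed or free.

Let $u$ be the initially true literal of $x$, and take one such property, of
probability $s$. Count the child clauses containing $u$ in which every other
literal is false at a given time of its solo run or is on a variable with the
property. By thinning, this number is Poisson with mean
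\begin{equation}\label{eq:poisson}
 \Delta\Bigl(\frac{1+s}2\Bigr)^{k-1}=D(1+s)^{k-1}.
\end{equation}

Suppose $\ell(x)=i\le R$. Before round $i$, the literal $u$ is true and $x$ is
not a candidate. So a clause containing $u$ does not interfere before round
$i$, and it does not affect which of its child variables are candidates in
round $i$. A clause that would be critical for $x$ or block $x$ has no strong
literal, so it is not discarded. By~\eqref{eq:poisson} with $s=0$, the root is
a candidate with probability $e^{-D}$. Thus, with its label random, a variable
is a candidate in round $i$ of its solo run with probability exactly $\rho$.
By~\eqref{eq:poisson} with $s=\rho$, a root of label $i$ is flipped with
probability
\[
 \exp\bigl(-D(1+\rho)^{k-1}\bigr)\ge e^{-D}/2 .
\]
Altogether, the root is flipped in the first $R$ rounds with probability at
least $R\rho/2$.

In its solo run, the root can be a candidate in round $R+1$ only if some child
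clause is violated throughout the first $R$ rounds. Such a clause does not
interfere in these rounds, so this has probability at most
$D(1-R\rho/2)^{k-1}\le\rho$. The argument of the previous paragraph now shows
that, in the marked run, a root of label $R+1$ is flipped with probability at
least $e^{-D}/2$. Therefore
\begin{align*}
 \Pr[\text{stubborn}]&\le1-k^{\eps/2-1}/2,\\
 \Pr[\text{suspect}]&\le D\Pr[\text{stubborn}]^{k-1}
   \le D\exp(-k^{\eps/2}/3),\\
 \eta:=\Pr[\text{exposed}]&\le(1+4kD)\Pr[\text{suspect}]
   \le\exp(-k^{\eps/2}/4).
\end{align*}
By~\eqref{eq:poisson} with $s=\eta$, the root is free with probability
\[
 \varphi\ge(1-\pi)\exp\bigl(-D(1+\eta)^{k-1}\bigr)\ge k^{\eps-1}/2.
\]
The literal of a child variable fails to be firm with probability
$(1+\eta)/2$. This includes the event, of probability $\varphi/2$, that it is a
false literal on a free variable. So the root fails to be good with probability
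at most
\[
 \eta+\Delta(k-1)\eta\Bigl(\frac{1+\eta}2\Bigr)^{k-2}
 +\Delta\Bigl(\frac{1+\eta-\varphi}2\Bigr)^{k-1}
 \le(1+3kD)\eta+De^{-k^\eps/3}\le\beta.\qedhere
\]
\end{proof}

\subsection{From the Tree to the Formula}

\begin{lemma}\label{lem:active}
Take $t\le\sqrt k$ distinct clauses of $F$ and remove at most one literal from
each. The probability that each has at most $J$ strong literals is at most
$2^{(K-k)t}$.
\end{lemma}

\begin{proof}
A literal fails to be strong with probability $(1+\pi)/2$. Both literals of a
variable fail with probability $\pi\le((1+\pi)/2)^2$. So $N$ distinct literals
all fail with probability at most $((1+\pi)/2)^N$. There are at most $k^{Jt}$
ways to exempt $J$ literals in each clause. By weak linearity, at least
$t(k-1-J-t)$ distinct literals remain. The probability is thus at most
$\bigl(k^J2^{1+J+t-k}(1+\pi)^k\bigr)^t\le2^{(K-k)t}$.
\end{proof}

Fix a clause $C\in F$. Let $\mathcal O$ be the set of clauses of $F$ that share
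at least two variables with $C$, including $C$ itself. By weak linearity,
$|\mathcal O|\le2k^2$. The \emph{branch} of $x\in\vbl(C)$ consists of $x$ and
all clauses on paths of length at most $r$ from $x$ in
$G\setminus\mathcal O$. Call a set $A\subseteq\vbl(C)$ \emph{bad} if the
branches of its elements are variable-disjoint trees with at most $M$ variables
in total, and none of their roots is good.

\begin{lemma}\label{lem:transfer}
A given set $A\subseteq\vbl(C)$ is bad with probability at most
$2\beta^{|A|}$.
\end{lemma}

\begin{proof}
An \emph{outcome} $\Phi$ is a possible value of the branches of $A$, including
their seeds, for which $A$ is bad. Let $V$ be its set of variables and
$\nu(\Phi)$ the probability of the prescribed seeds on $V$. Call a literal
\emph{inner} if its variable has depth less than $r$ in $\Phi$. For an inner
literal $u$, let $a_u$ be the probability that a clause made of $u$ and $k-1$
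literals with fresh seeds is active. By Lemma~\ref{lem:active},
$a_u\le2^{K-k}$. Put $\Lambda(\Phi)=\Delta\sum_{u\text{ inner}}a_u$.

Condition on the seeds on $V$. Let $\mathcal Q$ be the set of clauses of
$F\setminus\mathcal O$ that contain an inner literal and no other variable of
$V$. If $\Phi$ occurs, no clause of $\mathcal Q$ is active. Each inner literal
lies in at least $\Delta-2M-2k^2\ge\Delta-3M$ clauses of $\mathcal Q$. So the
expected number of active clauses in $\mathcal Q$ is at least
$\Lambda-6M^22^{K-k}=\Lambda-o(1)$.

A variable outside $V$ lies in at most $4M$ clauses of $\mathcal Q$. Hence each
clause of $\mathcal Q$ shares a variable outside $V$ with at most $4kM$ others.
In Suen's inequality, Lemma~\ref{lem:active} gives
$\delta\le4kM2^{K-k}=o(1)$, and bounds the sum over pairs by
$2M\Delta\cdot4kM\cdot2^{2K-2k}=o(1)$. We conclude that
\begin{equation}\label{eq:outcome}
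 \Pr[\Phi\text{ occurs}]\le2\nu(\Phi)e^{-\Lambda(\Phi)}.
\end{equation}

It remains to sum over $\Phi$. Fix an order of the literals within each clause
of $F$. Suppose $\Phi$ has $j_u$ child clauses at the inner literal $u$, and
$s$ clauses in all. There are $\prod_uj_u!$ ways to order the child clauses at
each literal. Given such an ordering, negate non-root variables as needed to
make them positive in their parent clauses, and forget their names. The result
is an ordered forest with seeds, which we call a \emph{shape}. Each shape
arises from at most $\Delta^s$ ordered outcomes, since going down from the
roots there are at most $\Delta$ choices for each clause. Hence
\[
 \sum_\Phi\nu(\Phi)e^{-\Lambda(\Phi)}
 \le\sum_{\text{shapes}}\frac{\nu e^{-\Lambda}\Delta^s}{\prod_uj_u!}.
\]
Each term on the right is exactly the probability that $|A|$ independent random
trees, cut at depth $r$, form the given shape. No root of a shape is good, so
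the sum is at most $\beta^{|A|}$ by Lemma~\ref{lem:tree}. Together
with~\eqref{eq:outcome}, this proves the lemma.
\end{proof}

Next we collect the short cycles near $C$. Start with $W=\{C\}$. An \emph{ear}
is a sequence of at most $2r$ distinct clauses of $G\setminus W$ such that each
shares a variable with the union of $W$ and its predecessors, and the last
shares at least two. Add ears to $W$ until none is left or
$g=\lceil k^{1/4}\rceil$ ears have been added.

\begin{lemma}\label{lem:sparse}
With probability $1-\exp(-\Omega(k^{5/4}))$, fewer than $g$ ears are added and
the branches of $\vbl(C)$ have at most $M$ variables in total.
\end{lemma}

\begin{proof}
If $g$ ears are added, they form a sequence of $t\le2rg\le\sqrt k$ active
clauses. There are at most $2^t$ choices for the positions at which ears end.
At each step at most $k^2$ variables have appeared. So there are at most
$2\Delta k^2\le k^32^k$ choices for the next clause, and by weak linearity at
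most $4k^4$ if it ends an ear. By Lemma~\ref{lem:active}, the probability is at
most
\[
 \sum_{t\le2rg}(8k^4)^t\,2^{k(t-g)}\,2^{(K-k)t}\le2^{-kg/2}.
\]

Now put $t=\lfloor\sqrt k\rfloor$ and $h=\lceil2^{3K}\rceil$. By
Lemma~\ref{lem:active} and Markov's inequality, a given variable lies in at
least $h$ active clauses with probability at most
\[
 \binom{2\Delta}{t}2^{(K-k)t}\Big/\binom ht\le2^{-Kt}\le2^{-k^{5/4}}.
\]
There are $2^{O(kr)}$ variables within distance $r$ of $C$. If each lies in
fewer than $h$ active clauses, the branches have $2^{O(Kr)}\le M$ variables.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Put $a=\lceil J/2\rceil$. By Lemma~\ref{lem:transfer}, a bad set of size $a$
exists with probability at most
$2^{k+1}\beta^a=\exp(-\Omega(k^{1+\eps/12}))$. Suppose that there is no such
set and that the conclusion of Lemma~\ref{lem:sparse} holds. It suffices to
show that the output then satisfies $C$. Put $w=|W|\le2rg=o(J)$.

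List, in breadth-first order, the clauses on paths of length at most $r$ in
$G\setminus W$ that start at a variable of $W$. Each of them shares exactly one
variable with the union of $W$ and its predecessors. Otherwise it would form an
ear together with the paths leading to two shared variables. So these clauses
form variable-disjoint trees, one rooted at each variable of $W$. Apart from
the clauses of $W$ at the roots, variables of depth less than $r$ lie in no
other clause of $G$. Thus (T1)--(T3) apply.

Call $x\in\vbl(C)$ \emph{clean} if it lies in no clause of
$W\setminus\mathcal O$ and its literal in $C$ lies in no other clause of $W$.
Each clause of $W$ rules out at most one variable, so all but at most $w$
variables of $C$ are clean. We have $G\cap\mathcal O\subseteq W$, since there
is no ear of length one. Hence the tree of a clean variable is its branch. It
follows that fewer than $a$ clean variables fail to be good.

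\smallskip
\emph{Case 1: $C$ is not active.} Then $C$ has more than $J$ strong literals,
and they are true under $\alpha$. Suppose the repairs flip all their variables.
By (I2), at least $J-2w\ge a$ of these variables are clean and charged to a
child clause. By (T3) they are exposed, hence not good. This is a
contradiction, so $C$ stays satisfied.

\smallskip
\emph{Case 2: $C$ is active.} We may assume that $C$ is hard, and we must find
a repair. Let $X$ be the set of clean good variables of $C$, so that
$|X|\ge k-w-a>w$. The false literal of a variable in $X$ lies only in $C$ and
in child clauses. By (I1) and (T3), $X\cap U_{-C}=\emptyset$. As $|X|>w$, we
can choose a pivot $x\in X$ such that no clause of $W$ meets $X$ in $x$ alone.
The helpers will lie in the tree of $x$. We go through the clauses that contain
the true literal of $x$ or of a helper.

A clause of $W$ containing the true literal of $x$ contains another variable
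$x'\in X$. Since $x'$ is clean, its literal there is true. So the clause is not
critical and meets the requirement~\eqref{eq:repair}.

Let $E$ be a child clause containing the true literal of $x$. Since $x$ was not
flipped, $\alpha_0$ satisfies $E$. If $E$ is critical for $x$, then by (T1) it
has no firm literal. As $x$ is good, $E$ has a free child variable, which we
take as $y_E$. If $E$ is not critical, it has a true literal on a child
variable $z$ that is not exposed. Indeed, a firm literal will do by (T1), and
if there is none, then no child variable is exposed. Having two true literals,
$E$ does not involve $z$. By (T3), neither does a child clause of $z$. So
$z\notin U_{-C}$ by (I1), and $z$ is not a helper. Thus $E$
meets~\eqref{eq:repair}.

Finally, a clause containing the true literal of a helper is a child clause of
that helper. Since the helper is free, the clause has a firm literal, and the
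same argument shows that it meets~\eqref{eq:repair}. So $C$ has a repair.
\end{proof}

\section{Proof of Theorem~\ref{thm:robust}}

It remains to prove the lower bound. Put $q=p/3$,
$\gamma=1/(3\log_2(2/q))$, $c=\gamma8^{-1/\gamma}/16$ and
$t=\lceil\gamma k\rceil$. Consider a weakly linear $k$-CNF formula with
$m\le c^2k^24^k$ clauses, and shorten it by Lemma~\ref{lem:trim} with $j=1$.
This gives a weakly linear $(k-1)$-CNF formula $F$ with
$\occ(F)\le\sqrt2\,ck2^k$. It suffices to show that $F$ becomes satisfiable
with probability $1-o(1)$ after three rounds of deletion, each with
probability $q$.

Let $V(\alpha)$ be the set of clauses of $F$ violated by an assignment
$\alpha$. Call $\alpha$ \emph{typical} if $|V(\alpha)|\le2^{1.1k}$ and every
variable lies in at most $t$ clauses of $V(\alpha)$. Clauses containing a
common literal share no other literal. So for uniform $\alpha$, a given literal
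lies in at least $t$ violated clauses with probability at most
\[
 \binom{\occ(F)}t2^{-(k-2)t}\le(16c/\gamma)^t\le8^{-k}.
\]
At most $km$ literals occur in $F$, and $\E|V(\alpha)|=O(k^22^k)$. Hence almost
all assignments are typical. Here and below, ``almost all'' means a $1-o(1)$
fraction.

Let $\alpha$ be typical and $B\subseteq V(\alpha)$. For uniform $\alpha'$,
Finner's inequality with all weights $1/t$ gives
\begin{equation}\label{eq:overlap}
 \E\,(2/q)^{|B\cap V(\alpha')|}
 \le\bigl(1+2^{1-k}(2/q)^t\bigr)^{|B|/t}\le\exp\bigl(2^{-k/2}|B|\bigr).
\end{equation}
Say that $\alpha$ is \emph{$L$-cheap} for a subformula $F'\subseteq F$ if it is
typical and there is a set $B\subseteq V(\alpha)\cap F'$ with $|B|\le L$ such
that $F'\setminus B$ is satisfiable. The satisfying assignment need not be
$\alpha$.

\begin{lemma}\label{lem:shrink}
Let $L>0$ and $L'=2^{-0.4k}L$. Suppose almost all assignments are $L$-cheap for
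$F'$. Let $W$ contain each clause of $F'$ independently with probability $q$.
Then with probability $1-o(1)$, almost all assignments are $L'$-cheap for
$F'\setminus W$.
\end{lemma}

Every typical assignment is $2^{1.1k}$-cheap for $F$. After three applications
of the lemma, with probability $1-o(1)$ some assignment is $2^{-0.1k}$-cheap
for the remaining formula. Its set $B$ is empty, so that formula is
satisfiable. This proves the theorem.

\begin{proof}[Proof of the lemma]
Let $\Omega$ be the set of $L$-cheap assignments, and fix a witness $B_\alpha$
for each $\alpha\in\Omega$. For $Y\subseteq F'$, put
\[
 Z(Y)=\frac1{|\Omega|}\sum_{\alpha'\in\Omega}
 q^{-|B_{\alpha'}|}\,\one[B_{\alpha'}\subseteq Y].
\]
Choose $\alpha\in\Omega$ uniformly and independently of $W$, and let
$Y=W\cup B_\alpha$. The law of $Y$ has density $Z$ with respect to the law of
$W$. Therefore $\Pr[Z(Y)\le1/k]\le1/k$.

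Write $I=|B_\alpha\cap B_{\alpha'}|$, and let $Z_1$ be the part of $Z(Y)$ that
comes from those $\alpha'$ with $I>L'$. Averaging over $W$ gives
$\E Z_1=\E\bigl[q^{-I}\one[I>L']\bigr]$, where $\alpha$ and $\alpha'$ are
independent and uniform in $\Omega$. For every integer $I\ge0$ we have
$q^{-I}\one[I>L']\le2^{1-L'}((2/q)^I-1)$. Since $\Omega$ contains at least half
of all assignments, \eqref{eq:overlap} yields
\[
 \E Z_1\le2^{2-L'}\bigl(\exp(2^{-k/10}L')-1\bigr)=O(2^{-k/10}),
\]
uniformly in $L'>0$.

So with probability $1-o(1)$ we have $Z(Y)>1/k>Z_1$. Then some
$\alpha'\in\Omega$ satisfies $B_{\alpha'}\subseteq W\cup B_\alpha$ and
$I\le L'$. Removing $B_\alpha\cap B_{\alpha'}$ from $F'\setminus W$ leaves a
subformula of $F'\setminus B_{\alpha'}$, which is satisfiable. Thus $\alpha$ is
$L'$-cheap for $F'\setminus W$. As $\alpha$ and $W$ are independent, Markov's
inequality finishes the proof.
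\end{proof}

\section{Proof of Theorem~\ref{thm:signs}}

It remains to prove the first statement. Let the hypergraph have
$m\le((1-\eps)k2^k\ln2)^2$ edges. We apply the second moment method after
fixing the vertices of very large degree.

Let $B$ be the set of vertices of degree more than $2^{1.9k}$, so that
$|B|\le k^32^{k/10}$. Set these variables to true and reveal the signs of their
occurrences. Put $p_e=0$ if this satisfies the clause on the edge $e$, and
$p_e=2^{-|e\setminus B|}$ otherwise. The $p_e$ are independent with mean
$2^{-k}$. Call $e$ \emph{ordinary} if $|e\cap B|\le1$. In that case
$p_e\le2^{1-k}$. At most $|B|^2$ edges are not ordinary, so by Markov's
inequality, with probability $1-o(1)$,
\begin{equation}\label{eq:exceptional}
 \sum_{e\text{ not ordinary}}p_e\le2^{-k/2}.
\end{equation}
From now on, sums and products over $e$ range over ordinary edges with $p_e>0$.

Let $e'$ be the edge $e$ shortened by Lemma~\ref{lem:trim} with
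$j=\lceil1/\eps\rceil$. If $e$ is ordinary, then $e'\subseteq e\setminus B$.
Each vertex lies in at most $(1-\eps/2)k2^k\ln2$ shortened edges. By the
Chernoff bound and a union bound, with probability $1-o(1)$,
\begin{equation}\label{eq:load}
 \sum_{e:\,v\in e'}p_e\le d:=(1-\eps/3)k\ln2\qquad\text{for every vertex }v.
\end{equation}
Condition on revealed signs that satisfy \eqref{eq:exceptional}
and~\eqref{eq:load}.

Let $Z$ be the number of satisfying assignments of the variables outside $B$.
Two independent uniform assignments of these variables agree on a uniformly
random set $U$. Both satisfy the clause on $e$ with probability
$1-2p_e+p_e\one[e\setminus B\subseteq U]$. Divided by $(1-p_e)^2$, this equals
$1/(1-p_e)\le e^{p_e+p_e^2}$ if $e\setminus B\subseteq U$, and is at most
$e^{-p_e^2}$ otherwise. Define
\[
 Y=\sum_ep_e\one[e\setminus B\subseteq U],\qquad
 \lambda=\E Y=\sum_ep_e^2\le2k^2,\qquad b=1+2^{2-k}.
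\]
Using~\eqref{eq:exceptional} for the edges that are not ordinary, we get
\[
 \frac{\E Z^2}{(\E Z)^2}\le(1+o(1))\,e^{-\lambda}\,\E e^{bY}.
\]
Since $\Pr[Z>0]\ge(\E Z)^2/\E Z^2$, the next lemma proves the theorem.

\begin{lemma}
$\E e^{bY}\le(1+o(1))e^\lambda$.
\end{lemma}

\begin{proof}
We bound the moments of $Y$ in two ways. Let $S$ be a set of at most $kt$
vertices outside $B$. At most $kt2^{1.9k}$ edges meet $S$ in exactly one
vertex, and by linearity at most $(kt)^2$ meet it in more. Hence
\[
 \E[Y\mid S\subseteq U]\le\lambda_t:=\lambda+4kt2^{-k/10}+2k^2t^22^{-k}.
\]
Expanding $Y^t$ and conditioning on one factor after another gives
$\E Y^t\le\lambda_t^t$.

Next put $b'=1+\eps/6$, so that $b'd\le(1-\eps/6)k\ln2$. We have
$Y\le\sum_ep_e\one[e'\subseteq U]$ and $\sum_ep_e\le k^22^k$.
By~\eqref{eq:load}, Finner's inequality applies with weights $p_e/d$, and gives
\[
 \E e^{b'Y}\le\prod_e\bigl(1+2^{j-k}e^{b'd}\bigr)^{p_e/d}
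 \le\exp\bigl(2^{(1-\eps/7)k}\bigr).
\]

Now split the series $\E e^{bY}=\sum_tb^t\E Y^t/t!$ at $t_1=2^{k/20}$ and
$t_2=2^{(1-\eps/8)k}$. For $t\le t_1$ we have $\lambda_t=\lambda+o(1)$, so these
terms sum to at most $(1+o(1))e^\lambda$. For $t_1<t\le t_2$ we have
$\lambda_t=o(t)$, so each term is at most $(eb\lambda_t/t)^t\le2^{-t}$. For
$t>t_2$, each term is at most $(b/b')^t\,\E e^{b'Y}$. The last two ranges
therefore contribute $o(1)$.
\end{proof}

\section{Open Problems}

The bounds in Theorem~\ref{thm:size} still differ by a factor of order
$k^2/\log^2k$. Theorems~\ref{thm:robust} and~\ref{thm:signs} suggest that the
upper bound is the right one. A much smaller unsatisfiable formula would need
an atypical sign pattern, and it would almost surely become satisfiable after
losing a random one percent of its clauses. Is the minimum size
$\Theta(k^24^k)$, and is $\flin(k)=\Theta(k2^k)$?

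We doubt that local corrections of a random assignment can settle this. Bresler
and Huang~\cite{BH} show that low-degree algorithms fail on random $k$-CNF
formulas at a density only a constant factor above $2^k\ln k/k$. So even
$\flin(k)=\omega(2^k\log k)$ may need a non-algorithmic proof. Finally,
Scheder's problem of explicitly constructing an unsatisfiable linear $k$-CNF
formula of size $2^{O(k)}$ is not addressed here.

\end{document}
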